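\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.4cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Principal ideal enveloping algebras]{A short proof of the
classification of principal ideal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Siciliano and Usefi showed that the restricted Lie algebras $L$ for which
$u(L)$ is a principal ideal ring are exactly the extensions of
finite-dimensional tori by cyclic restricted Lie algebras. We give a short
proof, valid over every field of positive characteristic, that uses only
the Poincar\'e--Birkhoff--Witt Theorem and elementary algebra.
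\end{abstract}

\maketitle

\section{Introduction}

A ring with identity is a \emph{principal ideal ring} if each of its right
ideals and each of its left ideals is generated by one element. Such a ring
is Noetherian, and its quotients are again principal ideal rings. For the
general noncommutative theory we refer to Goldie \cite{G}.

It is natural to ask which members of a given family of algebras have this
property. For group algebras the answer is due to Fisher and Sehgal
\cite{FS} in the nilpotent case and to Passman \cite{P} in general. Part of
that answer is that a right Noetherian group algebra is a principal ideal
ring as soon as its augmentation ideal is a principal right ideal. Jespers
and Okni\'nski \cite{JO} treated semigroup algebras, and Siciliano and Usefi
\cite{SU} treated enveloping algebras.

The purpose of this note is to simplify the proof of the main theorem of
\cite{SU}. Write $u(L)$ for the restricted enveloping algebra of a
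restricted Lie algebra $L$, and $\w(L)$ for its augmentation ideal. The
theorem in question is the equivalence of (1) and (3) below. Condition (2),
modeled on the group algebra case, comes with the proof.

\begin{thm}\label{main}
For a restricted Lie algebra $L$ over a field of characteristic $p>0$, the
following conditions are equivalent.
\begin{enumerate}
\item $u(L)$ is a principal ideal ring.
\item $u(L)$ is right Noetherian and $\w(L)$ is a principal right ideal.
\item $L$ has a restricted ideal $T$ such that $T$ is a finite-dimensional
torus and $L/T$ is cyclic.
\end{enumerate}
\end{thm}

The proof in \cite{SU} goes through a succession of cases. Finite-dimensional
algebras are handled with Hopf algebra integrals, Frattini theory, and the
theorems of Larson--Sweedler \cite{LS} and Hochschild \cite{H}. Abelian
algebras require a structure theorem and an embedding in a power series ring.
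The case where $u(L)$ is prime uses a lemma of Passman \cite{P}. The general
case is reduced to these by a primeness criterion of Bergen and Passman and an
analysis of the iterated $\Delta$-series of $L$.

Our strategy is to work from the start, for arbitrary $L$, with
\[
T=L\cap\bigcap_{n\geq 1}\w(L)^n .
\]
The point is that Krull's intersection theorem holds for $\w(L)$, so that $T$
is annihilated by a single element of augmentation $1$. A look at
Poincar\'e--Birkhoff--Witt (PBW) monomials then shows that $T$ is a
finite-dimensional torus. The quotient $L/T$ is visibly abelian, and Euclid's
algorithm shows that it is cyclic. No reduction to the finite-dimensional or
the prime case is needed, and none of the results listed in the previous
paragraph is used.

Several ideas are taken from \cite{SU}. The ideal $T$ and its annihilating
element occur there for finite-dimensional $L$ \cite[Theorem 3.4]{SU}, and
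$T$ occurs again in the prime case \cite[Proposition 3.8]{SU}. The descent
from the algebraic closure that ends our Lemma \ref{cyclic} is that of
\cite[Proposition 3.6]{SU}, and our proof that (3) implies (1) is a shortened
form of theirs. Other borrowed arguments are credited where they appear.

\section{Preliminaries}

Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic
$p>0$. By the PBW Theorem \cite[Chapter 2, Theorem 5.1]{SF}, every totally
ordered basis of $L$ yields a basis of $u(L)$, formed by the \emph{PBW
monomials}
\[
e_1^{a_1}\cdots e_n^{a_n},\qquad e_1<\dots<e_n,\quad 0\leq a_i<p .
\]
We regard $L$ as a subspace of $u(L)$, so that $x^{[p]}=x^p$. The augmentation
$\epsilon\colon u(L)\to\F$ gives the coefficient of the monomial $1$, and its
kernel is $\w(L)=Lu(L)$. The map $x\mapsto -x$ on $L$ extends to an
anti-automorphism of $u(L)$ preserving $\w(L)$. Hence condition (2) of
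Theorem \ref{main} implies its left-handed version.

A \emph{$p$-polynomial} is a polynomial $f=\sum_{i\geq0}\alpha_iX^{p^i}$; its
\emph{linear term} is $\alpha_0X$. The restricted subalgebra $\la x\ra_p$
generated by $x\in L$ consists of the values $f(x)$ of all $p$-polynomials
over $\F$, and $L$ is \emph{cyclic} if $L=\la x\ra_p$ for some $x$ (possibly
zero). If $L$ is abelian, then $p$-polynomials act additively on $L$, and we
write $L^{[p]^n}$ for the span of all $x^{p^n}$ with $x\in L$.

An element $x$ is \emph{semisimple} if $x\in\la x^p\ra_p$, and a \emph{torus}
is an abelian restricted Lie algebra whose elements are all semisimple.
Equivalently, $x$ is semisimple if $f(x)=0$ for a $p$-polynomial $f$ with
nonzero linear term. Such an $f$ is separable, since its derivative is a
nonzero constant, and $f(\ad x)=\ad f(x)=0$. In particular $\ad x$ is a linear
combination of its powers of exponent at least $2$, so that
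\begin{equation}\label{ss}
x \text{ semisimple and } [x,[x,y]]=0 \quad\Longrightarrow\quad [x,y]=0 .
\end{equation}

Let $\bar\F$ be the algebraic closure of $\F$, and put
$\bar V=V\otimes_\F\bar\F$ for any $\F$-space $V$. Then $\bar L$ is a
restricted Lie algebra over $\bar\F$ with
$u(\bar L)=u(L)\otimes_\F\bar\F$ and $u(L)\cap\bar L=L$.

We need one fact from ring theory, a form of Krull's intersection theorem. It
is not new: the first paragraph of its proof is a standard argument on
principal ideals, and the conclusion then follows from the Artin--Rees
property of an ideal generated by a normal element \cite[\S4.2]{MR}. We give a
direct proof, adapting the chain argument usually attributed to Herstein in
the commutative case (cf.\ \cite{K}).

\begin{lem}\label{krull}
Let $R$ be a left and right Noetherian ring, and let $I$ be an ideal that is
principal both as a right ideal and as a left ideal. Then
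$(1-r)\bigcap_{n\geq1}I^n=0$ for some $r\in I$.
\end{lem}

\begin{proof}
Write $I=wR=Rv$ and $w=cv$. Left multiplication by $c$ is an endomorphism of
the Noetherian right module $I$, and it maps the submodule $vR$ onto $wR=I$.
It is therefore surjective, hence injective, and so $vR=I$. Consequently
$I^n=v^nR=Rv^n$ for all $n$.

Let $a_1,\dots,a_k$ generate $\bigcap_n I^n$ as a right ideal, and put
$a=(a_1,\dots,a_k)\in R^k$. Since $v^nR=Rv^n$, the sets
\[
K_n=\{b\in R^k : v^nb\in Ia\}
\]
form an ascending chain of left submodules of $R^k$. Choose $n$ with
$K_n=K_{n+1}$, and write $a=v^nb$ with $b\in R^k$. Then
$v^{n+1}b=va\in Ia$, so $b\in K_{n+1}=K_n$, which says that $a\in Ia$. Thus
$a=ra$ for some $r\in I$, and $1-r$ annihilates every $a_i$.
\end{proof}

\section{Proof of the main theorem and final remarks}

The first lemma of this section recognizes the torus, and the second the
cyclic quotient.

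\begin{lem}\label{torus}
Let $T$ be a restricted subalgebra of $L$. If $zT=0$ for some $z\in u(L)$ with
$\epsilon(z)=1$, then $T$ is a finite-dimensional torus.
\end{lem}

\begin{proof}
Write $z$ as a combination of PBW monomials in finitely many basis elements
$e_1<\dots<e_n$. If $x\in L$ lies outside their span, then $e_1<\dots<e_n<x$
extends to an ordered basis, and right multiplication by $x$ takes the
monomials of $z$ to distinct PBW monomials. Hence $zx\neq0$. So $T$ lies in
the span of $e_1,\dots,e_n$ and is finite-dimensional.

Suppose that $x\in T$ is not semisimple, that is, $x\notin H=\la x^p\ra_p$.
Take an ordered basis of $L$ that ends with $x$ followed by a basis of $H$.
Every PBW monomial has the form $m=m'x^ah$, where $m'$ is a monomial in the
basis elements before $x$, $h$ is a monomial in those after $x$, and
$0\leq a<p$. Since $x$ commutes with $H$, we have $mx=m'x^{a+1}h$. If $a+1<p$,
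this is a PBW monomial, and it equals $x$ only when $m=1$. If $a+1=p$, it lies
in $m'u(H)$, which is spanned by PBW monomials not involving $x$. Hence the
coefficient of the monomial $x$ in $zx$ is $\epsilon(z)=1$, contradicting
$zx=0$. So every element of $T$ is semisimple.

As $z\bar T=0$, the same is true of every element of $\bar T$. Commutativity
now follows by the usual argument for toral subalgebras \cite[\S8.1]{Hu}. For
$x\in\bar T$, the operator $\ad x$ on $\bar T$ satisfies a separable
polynomial, so it is diagonalizable. If $y\in\bar T$ is an eigenvector, then
$[y,[y,x]]=0$, and \eqref{ss} gives $[y,x]=0$. Hence $\ad x$ vanishes on
$\bar T$, and $T$ is abelian.
\end{proof}

\begin{lem}\label{cyclic}
Let $L$ be abelian with $\bigcap_n L^{[p]^n}=0$. If $\w(L)$ is a principal
ideal, then $L$ is cyclic.
\end{lem}

\begin{proof}
Let $\w(L)=wu(L)$. Then $w\in\w(H)$ for a finitely generated restricted
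subalgebra $H$. The image of $w$ in $u(L/H)$ is zero and generates $\w(L/H)$,
so $L=H$ is finitely generated. Next, put $V=L/L^{[p]}$ and make $\F\oplus V$
an algebra with $V^2=0$. The projection $L\to V$ extends to a surjection
$u(L)\to\F\oplus V$ taking $\w(L)$ onto $V$. Thus the image of $w$ spans $V$,
and $\dim L/L^{[p]}\leq1$.

If $L$ is finite-dimensional, write $L=\F x+L^{[p]}$. By induction
$L=\la x\ra_p+L^{[p]^n}$ for every $n$, and $L^{[p]^n}=0$ for large $n$. So we
may assume that $L$ is infinite-dimensional.

We claim that $\bar L$ is cyclic. The argument is Euclid's algorithm for
$p$-polynomials, which goes back to Ore \cite{O}. Since
$\bar L^{[p]^n}=L^{[p]^n}\otimes_\F\bar\F$, we still have
$\bigcap_n\bar L^{[p]^n}=0$ and $\dim\bar L/\bar L^{[p]}\leq1$. Let
$x_1,\dots,x_k$ generate $\bar L$, with $k$ as small as possible, and suppose
that $k\geq2$. The $x_i$ are linearly dependent modulo $\bar L^{[p]}$, so there
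is a relation
\begin{equation}\label{rel}
f_1(x_1)+\dots+f_k(x_k)=0
\end{equation}
with $p$-polynomials $f_i$ over $\bar\F$, at least one of which has a nonzero
linear term.

Suppose that two of them, $f_i$ and $f_j$, are nonzero, with leading terms
$\alpha X^{p^m}$ and $\beta X^{p^n}$, where $m\geq n$. Choose
$\gamma\in\bar\F$ with $\beta\gamma^{p^n}=\alpha$, put
$g=\gamma X^{p^{m-n}}$, and make the replacements
\[
x_j\mapsto x_j+g(x_i),\qquad f_i\mapsto f_i-f_j\circ g .
\]
The new elements generate $\bar L$ and satisfy \eqref{rel}, and the degree of
$f_i$ has dropped. Some linear term is still nonzero: either that of $f_j$ is,
or no linear term has changed. After finitely many such steps only one $f_i$
is nonzero, and then $x_i$ is semisimple. So $C=\la x_i\ra_p$ satisfies
$C=C^{[p]}$, whence $C\subseteq\bigcap_n\bar L^{[p]^n}=0$. This contradicts
the minimality of $k$ and proves the claim.

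Write $\bar L=\la y\ra_p$. The algebra $u(\bar L)$ is infinite-dimensional and
generated by $y$, so it is the polynomial ring $\bar\F[y]$. Both $w$ and $y$
generate its augmentation ideal, so $w$ is a nonzero scalar multiple of $y$.
Hence $w\in u(L)\cap\bar L=L$. The elements $w^{p^n}$ span $\bar L$ over
$\bar\F$, and therefore they span $L$ over $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Assume (2). Put $R=u(L)$ and $\w=\w(L)=wR$, and consider the restricted ideal
$T=L\cap\bigcap_n\w^n$. Since (2) also holds on the left, Lemma \ref{krull}
gives $r\in\w$ with $(1-r)T=0$. By Lemma \ref{torus}, $T$ is a
finite-dimensional torus.

Iterating $R=\F+wR$ gives $R=\F[w]+\w^n$ for every $n$. So each $R/\w^n$ is
commutative, and $[L,L]\subseteq T$. Thus $M=L/T$ is abelian. The preimage of
$M^{[p]^n}$ in $L$ lies in $\w^{p^n}$, so $\bigcap_nM^{[p]^n}=0$. Moreover,
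$\w(M)$ is generated by the image of $w$. By Lemma \ref{cyclic}, $M$ is
cyclic, which proves (3).

Assume (3), so that $L=T+\la x\ra_p$ for some $x$. As $T$ is an abelian ideal,
$[t,[t,x]]=0$ for every $t\in T$, and so $[t,x]=0$ by \eqref{ss}. Hence $u(L)$
is a quotient of the commutative polynomial ring $u(T)[X]$. If $A$ is a finite
product of extension fields of $\F$ and $f\in\F[X]$ is separable, then every
quotient of $A[X]/(f)$ is again such a product. Adjoining the elements of a
basis of $T$ to $\F$ one at a time, we see that $u(T)$ is a finite product of
fields. So $u(T)[X]$ is a finite product of principal ideal domains, and (1)
follows.
\end{proof}

The last paragraph of the proof also shows that $L$ is abelian under the
conditions of Theorem \ref{main}.

We close by noting that Lemma \ref{krull} also yields the companion result of
\cite{SU} on ordinary enveloping algebras.

\begin{thm}
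The universal enveloping algebra $U(L)$ of a Lie algebra $L$ over an arbitrary
field is a principal ideal ring precisely when $\dim L\leq1$.
\end{thm}

\begin{proof}
Suppose that $U(L)$ is a principal ideal ring, with augmentation ideal
$\Omega$. Since $U(L)$ is a domain, Lemma \ref{krull} gives
$\bigcap_n\Omega^n=0$. As above, each $U(L)/\Omega^n$ is commutative. Hence
$U(L)$ is the polynomial algebra on a basis of $L$, and
$\dim L=\dim\Omega/\Omega^2\leq1$. The converse is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS} J. L. Fisher and S. K. Sehgal, Principal ideal group rings,
\emph{Comm. Algebra} \textbf{4} (1976), 319--325.

\bibitem{G} A. W. Goldie, Non-commutative principal ideal rings,
\emph{Arch. Math.} \textbf{13} (1962), 213--221.

\bibitem{H} G. Hochschild, Representations of restricted Lie algebras of
characteristic $p$, \emph{Proc. Amer. Math. Soc.} \textbf{5} (1954), 603--605.

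\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Springer, New York, 1972.

\bibitem{JO} E. Jespers and J. Okni\'nski, Semigroup algebras that are
principal ideal rings, \emph{J. Algebra} \textbf{183} (1996), 837--863.

\bibitem{K} I. Kaplansky, \emph{Commutative Rings}, revised edition,
University of Chicago Press, Chicago, 1974.

\bibitem{LS} R. G. Larson and M. E. Sweedler, An associative orthogonal
bilinear form for Hopf algebras, \emph{Amer. J. Math.} \textbf{91} (1969),
75--94.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian
Rings}, revised edition, Graduate Studies in Mathematics 30, American
Mathematical Society, Providence, 2001.

\bibitem{O} O. Ore, On a special class of polynomials, \emph{Trans. Amer.
Math. Soc.} \textbf{35} (1933), 559--584.

\bibitem{P} D. S. Passman, Observations on group rings, \emph{Comm. Algebra}
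\textbf{5} (1977), 1119--1162.

\bibitem{SU} S. Siciliano and H. Usefi, Enveloping algebras that are principal
ideal rings, \emph{J. Pure Appl. Algebra} \textbf{221} (2017);
arXiv:1701.00768. Statement numbers refer to the arXiv version.

\bibitem{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie Algebras and
Their Representations}, Marcel Dekker, New York, 1988.

\end{thebibliography}

\end{document}
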